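\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Counting chaotic resonances with regular modes: exact relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lippolis, Wang, and Xiao proposed to count the overlapping chaotic resonances of a microcavity through the regular modes that tunnel into them, using an approximate relation with a fitted cutoff on the linewidth. We replace that relation by an identity. In a boundary-map model with random propagation phases, the mean fraction of regular modes of intrinsic linewidth $\gamma$ that are \emph{narrowed} by tunneling equals the fraction of chaotic resonances narrower than $\gamma$, when the modes sample the chaotic region evenly. The identity has no free parameter. It holds at any size, for any ray dynamics and losses, with or without time-reversal symmetry, and it extends to arbitrary coupling strength. If the probed region is randomized by a Haar unitary matrix, the probability of narrowing also fixes the whole distribution of the complex line shift, up to an explicit error. This proves the bi-invariant case of a conjecture of Bousseyroux, Bouchaud, and Potters. Finally, we calculate the number of excited high-$Q$ modes, which is the quantity measured so far. For truncated random matrices it does not determine the number of chaotic resonances, and it has a tail at large openings without any semiclassical correction.
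\end{abstract}
\maketitle

\section{Introduction}

Deformed dielectric microcavities support long-lived regular modes, such as whispering-gallery modes (WGMs), alongside lossy modes that live in a chaotic sea~\cite{CaoWier}. The number of chaotic resonances below a given linewidth is the subject of the fractal Weyl law~\cite{LSZ,WierMain}. It is hard to measure, since those resonances overlap strongly.

Lippolis, Wang, and Xiao~\cite{LWX}, extending Ref.~\cite{Wang}, suggested that one count the regular modes instead. A laser feeds the chaotic sea, and the light reaches the WGMs by dynamical tunneling. They related the number of excited WGMs to the number $n_\gamma$ of chaotic resonances narrower than $\gamma$ by
\begin{equation}
n_{\rm exc}=\kappa\frac{n_\gamma^2}{(\Gamma+n_\gamma)^2},
\label{old}
\end{equation}
with $\kappa$, $\Gamma$, and $\gamma$ fitted to the data. For $M$ channels, $N$ of which are open, Random Matrix Theory (RMT) gives~\cite{ZycSom}
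\begin{equation}
n_\gamma\simeq M-\frac{N}{1-e^{-\gamma}}.
\label{rmt}
\end{equation}
Their best fits came from multiplying Eq.~(\ref{rmt}) by the Ehrenfest-time factor of Ref.~\cite{SchomTwor}. The derivation of Eq.~(\ref{old}) places every chaotic resonance at the laser frequency, and replaces sums over resonances by $n_\gamma$ times an average. Neither step is controlled.

Exact ways of counting without resolving the resonances have been found since. Chen, Anlage, and Fyodorov~\cite{CAF} obtain $n_\gamma$ from the mean complex Wigner time delay. Fyodorov and Meibohm~\cite{FM} obtain the resonance density of a disordered wire from its reflection coefficient at complex energy. Both need the complete scattering matrix of a system whose only other loss is uniform, which is unavailable when most of the light ends up in an absorber. The statistics of one mode on a uniformly absorbing chaotic background are known at real frequency from the work of Savin and coworkers~\cite{Savin}.

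Here we show that regular modes do count chaotic resonances exactly, with all the loss channels left unobserved, provided that the right modes are counted. We obtain three results:
$i)$ the counting identity~(\ref{main}), which replaces Eq.~(\ref{old}) and identifies the cutoff $\gamma$ as the intrinsic linewidth of the regular modes;
$ii)$ the distribution~(\ref{student}) of their line shifts, previously derived for Ginibre matrices and conjectured more generally in Ref.~\cite{BBP};
$iii)$ the number of excited high-$Q$ modes, Eqs.~(\ref{nexc})--(\ref{bessel}).
The first result rests on two classical facts: the gradient of the Ronkin function of a polynomial counts its zeros~\cite{PR}, and the averaged logarithm of a secular determinant counts resonances~\cite{JT,BG}. What we add is that each component of this gradient is the probability that a regular mode is narrowed.

We set up the model in Sec.~\ref{model}, and derive the identity in Sec.~\ref{count}. Section~\ref{widths} treats the linewidths, and Sec.~\ref{highQ} the high-$Q$ modes. The scope of the results is discussed in Sec.~\ref{concl}. The longer derivations are in the appendices.

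\section{Theoretical model}
\label{model}

\subsection{Boundary map}

We describe the chaotic region by a map that propagates $M$ channel amplitudes from one bounce to the next~\cite{Bogo}. The channels come in groups, labeled by $j$, of $q$ members that share a flight time $\tau_j>0$ and a phase $\varphi_j$. One takes $q=2$ if a channel is to be paired with its time reverse, and $q=1$ otherwise. The map is
\begin{equation}
\cM(\omega)=DW,\quad D=\bigoplus_j d_j\mathbf{1}_q,\quad d_j=e^{i(\omega\tau_j+\varphi_j)}.
\label{map}
\end{equation}
Here $W$ is \emph{any} frequency-independent matrix with $\|W\|\le1$. It contains the ray dynamics, the Fresnel coefficients, and the absorber, and it may be reciprocal. The phases are independent and uniform, and $\E$ denotes the ensemble average.

The chaotic resonances $\omega_n-i\gamma_n/2$ are the zeros of $Z=\det(1-\cM)$, counted with multiplicity. If $\rho_\gamma$ is the mean number per unit frequency of those with $\gamma_n<\gamma$, we define
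\begin{equation}
\frac{n_\gamma}{M}=\frac{\rho_\gamma}{\rho_{\rm Weyl}},\qquad \rho_{\rm Weyl}=\frac{q}{2\pi}\sum_j\tau_j .
\end{equation}
For unit flight times, $n_\gamma$ is the mean number of eigenvalues of $\cM(0)$ with modulus above $e^{-\gamma/2}$, as in Ref.~\cite{LWX}.

The RMT model is the special case $\cM(0)=\sqrt R\,U$, where $R$ is the diagonal matrix of reflectivities $R_c=1-T_c$, and $U$ belongs to the circular unitary (CUE) or orthogonal (COE) ensemble. The random phases can be absorbed in either ensemble.

\subsection{Coupling to a regular mode}

A regular mode has frequency $\omega_r$ and intrinsic linewidth $\gamma_r$. It tunnels, at the golden-rule rate $\gamma_t$, into the component $\psi_v=\langle v|\psi\rangle$ of the chaotic field, where $v$ is a unit vector. The flux-conserving coupled-mode equations are~\cite{Haus}
\begin{subequations}
\begin{align}
\dot a_r&=-\left[i\omega_r+\tfrac12(\gamma_r+\gamma_t)\right]a_r-i\sqrt{\gamma_t}\,\psi_v,\\
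\psi_v^{\rm out}&=\psi_v-i\sqrt{\gamma_t}\,a_r .
\end{align}
\end{subequations}
At frequency $\omega$, the mode therefore multiplies $\psi_v$ by
\begin{equation}
b(\omega)=\frac{\zeta-i\gamma_t/2}{\zeta+i\gamma_t/2},\qquad \zeta=\omega-\omega_r+\frac{i\gamma_r}{2}.
\label{bfac}
\end{equation}
With a laser of amplitude $E_0$ feeding the vector $l$, the steady state obeys $\psi=\cM[1+(b-1)|v\rangle\langle v|]\psi+E_0l$. Solving for $\psi_v$, we find
\begin{equation}
a_r=\frac{\sqrt{\gamma_t}\,E_0\langle v|G|l\rangle}{\zeta+i\gamma_t g/2},
\label{amp}
\end{equation}
where $G=(1-\cM)^{-1}$ and
\begin{equation}
g=\langle v|2G-1|v\rangle\equiv\frac{1+f}{1-f}.
\label{gdef}
\end{equation}
The quantity $f$ is the amplitude for the first return to $v$. Equation~(\ref{amp}) is the counterpart of the amplitude from which Eq.~(\ref{old}) was obtained.

In Sec.~\ref{count} we attach to a group $j$ a multiplet of $q$ degenerate modes, one per channel. For $q=2$ this is the doublet of counterpropagating WGMs. By Eq.~(\ref{bfac}), the only effect is to replace $d_j$ by $b\,d_j$.

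\section{Statistics of chaotic resonances}
\label{count}

\subsection{Averaged determinant}

Let us regard $Z$ as a polynomial in the $d_j$, with $Z(0)=1$, and set
\begin{equation}
J(u)=\E\ln|Z|\quad\text{at}\quad |d_j|=e^{u_j}.
\end{equation}
This is the Ronkin function of $Z$, which is finite and convex~\cite{PR}. It vanishes when all $u_j\le0$, because $Z$ has no zeros with all $|d_j|<1$.

Taking the Schur complement with respect to group $j$, we write $Z=Z_j\det(1-F_j)$. The minor $Z_j$ does not contain $d_j$, and is nonzero for almost all phases. The $q\times q$ return matrix $F_j$ is proportional to $d_j$. We call its eigenvalues $f_k$; for $q=1$ the only one is the $f$ of Eq.~(\ref{gdef}). Jensen's formula for the average over $\varphi_j$ gives
\begin{equation}
J=\E\ln|Z_j|+\E\sum_{k=1}^q\max(0,\ln|f_k|).
\end{equation}
Since $|f_k|\propto e^{u_j}$, the function $J$ is nondecreasing and Lipschitz in each variable, and
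\begin{equation}
\frac{\partial J}{\partial u_j}=p_j\equiv\E\,\#\{k:|f_k|>1\},
\label{grad}
\end{equation}
unless $|f_k|=1$ occurs with positive probability.

From now on $p_j$ is evaluated on the line $\mathrm{Im}\,\omega=-\gamma/2$, where $u_j=\gamma\tau_j/2$. Appendix~\ref{appA} shows that Eq.~(\ref{grad}) holds there, for all $j$, except for at most $M$ values of $\gamma$. We exclude those values. (If $W$ is itself random, this excludes at most countably many.) Being convex and having all its partial derivatives, $J$ is then differentiable at that point.

Now write $\omega=x+iy$ and $H(x,y)=\E\ln|Z(\omega)|$. The mean density of zeros is $\nabla^2H/2\pi$, and $H=0$ for $y\ge0$. We integrate this density against a smooth, compactly supported window $\Theta(x)$, times a ramp that rises from $0$ at $y=-\gamma/2$ to $1$ just above it. As the ramp becomes a step, we obtain
\begin{align}
\E\sum_{\gamma_n<\gamma}\Theta(\omega_n)={}&\frac1{2\pi}\iint_{y>-\gamma/2}\Theta''H\,dx\,dy\nonumber\\
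&-\frac1{2\pi}\int\Theta\,\partial_yH\big|_{y=-\gamma/2}\,dx .
\label{green}
\end{align}
For the chaotic region alone, $H=J(-y\tau)$ does not depend on $x$. The first term vanishes, and the second gives
\begin{equation}
\frac{n_\gamma}{M}=\frac{\sum_j\tau_jp_j}{q\sum_j\tau_j}.
\label{sumrule}
\end{equation}

\subsection{Narrowing of the regular modes}

When a multiplet is attached to group $j$, the resonances are the zeros of
\begin{equation}
Z_j\det\left[\zeta(1-F_j)+\tfrac i2\gamma_t(1+F_j)\right].
\end{equation}
For almost all phases, neither $Z_j$ nor $Z$ vanishes at the unperturbed pole $\omega_r-i\gamma_r/2$. We scale $\zeta$ with $\gamma_t$ and let $\gamma_t\to0$. By Hurwitz's theorem, the $q$ regular poles have the linewidths
\begin{equation}
\gamma^{\rm tot}_k=\gamma_r+\gamma_t\frac{1-|f_k|^2}{|1-f_k|^2}+o(\gamma_t),
\label{shift}
\end{equation}
with $f_k$ evaluated at the unperturbed pole. Thus a mode is narrowed precisely when $|f_k|>1$, and the mean number of narrowed modes in the multiplet is $p_j$, taken at $\gamma=\gamma_r$.

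Consider $n_{\rm reg}$ regular modes of intrinsic linewidth $\gamma$ that sample the chaotic region evenly, in the sense that each multiplet is attached to group $j$ with probability proportional to $\tau_j$. By Eq.~(\ref{sumrule}), the mean number $n_{\rm nar}$ of narrowed modes satisfies
\begin{equation}
\boxed{\ \frac{n_{\rm nar}}{n_{\rm reg}}=\frac{n_\gamma}{M}\ }
\label{main}
\end{equation}
This is our main result. Nothing has been assumed about $W$, and so it holds for any Ehrenfest time, and in the presence of partial barriers or sticky regions.

Each multiplet contributes a bounded variable to the count. With $n$ independent trials, the standard error on $n_\gamma/M$ is therefore at most $1/(2\sqrt n)$, however strongly the resonances overlap. Modes that couple to only part of the phase space measure the corresponding part of the sum~(\ref{sumrule}). In the truncated CUE and COE, absorbed channels have $p_j=0$ and the others are equivalent, so that a single class of modes suffices: $n_\gamma=(M-N)p$.

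The ratio in Eq.~(\ref{shift}) is a Poisson kernel. Its average over $\varphi_j$ is $+1$ if $|f_k|<1$, and $-1$ if $|f_k|>1$. Averaging first over that phase and then over everything else, we find the first-order linewidth
\begin{equation}
\overline{\gamma^{\rm tot}}=\gamma_r+\gamma_t\left(1-\frac{2n_{\gamma_r}}{M}\right).
\label{golden}
\end{equation}
In Ref.~\cite{LWX} the tunneling term is taken to be proportional to $n_\gamma$. According to Eq.~(\ref{golden}), it keeps its golden-rule value as long as the regular mode outlives all the chaotic ones.

\subsection{Arbitrary coupling}

At strong coupling the regular poles cannot be told apart from the chaotic ones, but the count survives. Attach finitely many multiplets $r$ to groups $j(r)$, with arbitrary frequencies and tunneling rates, and a common intrinsic linewidth $\gamma$. We now define $n_{\rm nar}$ as the resulting \emph{increase} in the mean number of resonances narrower than $\gamma$. It is taken in a window $\Theta(x/L)$, with $\Theta(0)=1$ and $L\to\infty$.

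In the half-plane $y\ge-\gamma/2$, each factor $b_r$ is analytic and has $|b_r|\le1$. Equation~(\ref{green}) then applies with
\begin{equation}
H=J(u),\qquad u_j=-y\tau_j+\sum_{r:\,j(r)=j}\ln|b_r| .
\end{equation}
This function is bounded and vanishes for $y\ge0$, so the first term of Eq.~(\ref{green}) is $O(1/L)$.

On the line $y=-\gamma/2$, all the $b_r$ have modulus one. The gradient of $J$ is thus taken at the same point as without the regular modes. Moreover, on that line,
\begin{equation}
-\partial_y\ln|b_r|=\frac{\gamma_{t,r}}{(x-\omega_r)^2+\gamma_{t,r}^2/4},
\end{equation}
which integrates to $2\pi$. Subtracting the count for the chaotic region alone, we get
\begin{equation}
n_{\rm nar}=\sum_rp_{j(r)} .
\end{equation}
Hence Eq.~(\ref{main}) holds at any coupling strength, even when the regular modes interact through the chaotic sea.

\section{Statistics of linewidths}
\label{widths}

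\subsection{Distribution of the chaotic field}

We turn to the full distribution of the complex shift $-i\gamma_tg/2$ of a single weakly coupled mode. Suppose that $v$ lies in a phase-space cell of $m+1$ channels, in which the field is scrambled by a CUE matrix $U$ at each bounce. This kind of local randomization is used, for example, in Ref.~\cite{KLS}. The cell may be the whole chaotic region.

Eliminating the rest of the cavity by a Schur complement, we have $G=(1-FU)^{-1}$ within the cell. We keep $F$ fixed and \emph{arbitrary}. Its norm may exceed one, since the frequency is complex.

Let $P$ project onto the complement of $v$, and let $r_1,\dots,r_m$ be the squared singular values of the $m\times(m+1)$ matrix $PF$. We normalize $\phi\propto Gv$ to unit length and set $\chi=U\phi$. Then $P\phi=PF\chi$, which in the singular bases reads
\begin{equation}
\phi_c=\sqrt{r_c}\,\chi_c,\qquad c=1,\dots,m .
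\end{equation}
The remaining components are $\phi_0=\langle v|\phi\rangle$ and $\chi_0$, and the return amplitude is $f=\langle v|F|\chi\rangle/\phi_0$.

In Appendix~\ref{appB} we find the exact law of this field. Up to a common phase, $\phi_0,\chi_0,\dots,\chi_m$ have independent uniform phases. The intensities $I_c=|\chi_c|^2$, $c\ge1$, have the density
\begin{equation}
(m+1)!\int_0^1\Pi(s)\Big[1-\sum_c\frac{r_cI_c}{1-s+sr_c}\Big]ds
\label{density}
\end{equation}
on the polytope $I_c\ge0$, $\sum I_c\le1$, $\sum r_cI_c\le1$, where
\begin{equation}
\Pi(s)=\prod_{c=1}^m(1-s+sr_c).
\end{equation}

\subsection{Distribution of the line shift}

Let $t\in(0,1)$ be the unique maximizer of the log-concave function $s(1-s)\Pi(s)$. We define
\begin{align}
\lambda_c&=\frac{t(1-t)(r_c-1)}{1-t+tr_c},\\
\sigma^2&=t^2+(1-t)^2+\sum_c\lambda_c^2,\\
\nu&=\langle v|\,tFF^\dagger(1-t+tFF^\dagger)^{-1}|v\rangle .
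\label{nu}
\end{align}
Assume that $\epsilon\le t\le1-\epsilon$ and $F^\dagger v\ne0$. We prove in Appendix~\ref{appC} that the law of $g$ differs from the complex Student law
\begin{equation}
\mathcal P(g)=\frac1\pi\,\frac{4\nu(1-\nu)}{\left[4\nu(1-\nu)+|g-1+2\nu|^2\right]^2}
\label{student}
\end{equation}
by at most $C_\epsilon/\sigma$ in total variation. The constant depends on $\epsilon$ only, and not on $m$, $F$, or $v$.

Integrating over $\mathrm{Im}\,g$, we obtain the distribution of the linewidths,
\begin{equation}
\Pr(\re g<h)=\frac12+\frac{h-1+2\nu}{2\sqrt{(h-1+2\nu)^2+4\nu(1-\nu)}},
\end{equation}
with the same error. At $h=0$ this gives $p=\nu+O(1/\sigma)$. The probability of narrowing is thus the only parameter of the distribution.

Two special cases are worth recording.
\begin{enumerate}
\item For the truncated CUE, $N$ of the $r_c$ vanish and the others equal $e^\gamma$. Then $\sigma\ge t\sqrt N$ and $\nu=te^\gamma/(1-t+te^\gamma)$. The equation for $t$ is $1+(M-N-1)\nu=(M+1)t$. Dropping the terms of order one, we find that $n_\gamma\simeq(M-N)\nu$ reproduces Eq.~(\ref{rmt}).

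\item Take a bi-invariant matrix $VF_0U$, with $V$ and $U$ independent CUE matrices. A diagonal entry of its resolvent at $z$ has the law of $(1+g)/2z$, with $F=F_0/z$ and a uniformly random $v$. Let the squared singular values of $F$ have a limiting distribution $\mu$ with $\int r\,d\mu>1$ and $\int r^{-1}d\mu>1$, that is, let $z$ lie inside the ring of eigenvalues. By interlacing, $t$ tends to the root $t_*\in(0,1)$ of
\begin{equation}
\int\frac{r-1}{1-t+tr}\,d\mu(r)=0,
\end{equation}
and $\sigma\to\infty$. Concentration of $v$ on the sphere gives $\nu\to t_*$. The limit is a Student law with center $(1-t_*)/z$ and squared scale $t_*(1-t_*)/|z|^2$. These are, respectively, the Stieltjes transform~\cite{HL} and $\pi$ times the eigenvector overlap function~\cite{BNST} of the ensemble, as conjectured in Ref.~\cite{BBP}.
\end{enumerate}

\section{Excitation of high-$Q$ modes}
\label{highQ}

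\subsection{Branching ratio}

The WGMs of Ref.~\cite{LWX} are far narrower than typical chaotic resonances, and are selected by the strength of their excitation. We now calculate that count, at real $\omega$.

Flux conservation requires $\cM\cM^\dagger+|l\rangle\langle l|\le1$. Since
\begin{equation}
G+G^\dagger-1=G(1-\cM\cM^\dagger)G^\dagger ,
\label{ward}
\end{equation}
the branching ratio
\begin{equation}
B=\frac{|\langle v|G|l\rangle|^2}{\re g}
\end{equation}
lies between zero and one. For a narrow line we may take $G$ constant across it. By Eq.~(\ref{amp}), the fraction $A=\gamma_r|a_r/E_0|^2$ of the laser power that is dissipated in the mode then peaks at
\begin{equation}
A=B\,\frac{4X}{(1+X)^2},\qquad X=\frac{\gamma_t}{\gamma_r}\re g .
\label{peak}
\end{equation}
We call the mode excited if $A>A_0$.

Equation~(\ref{peak}) applies to any distribution of tunneling rates. Because these rates depend roughly exponentially on the quantum number~\cite{Backer}, we make the modeling assumption that $\ln(\gamma_t/\gamma_r)$ is spread uniformly, independently of the chaotic field, with $\varrho$ modes per unit interval. The condition $A>A_0$ selects an interval of length $4\,\mathrm{arcosh}\sqrt{B/A_0}$, whatever the value of $g$. Averaging, and integrating by parts, we find
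\begin{equation}
n_{\rm exc}=2\varrho\int_{A_0}^1\frac{\Pr(B>x)}{\sqrt{x(x-A_0)}}\,dx .
\label{nexc}
\end{equation}

\subsection{Three models}

It remains to find $\Pr(B>x)$. In the first two models, $v$ is a totally reflected channel $0$, and the laser enters through channel $1$, so that $l=\sqrt{T_1}\,e_1$.
\begin{enumerate}
\item \emph{Absorber, CUE or COE.} Eliminating the other totally reflected channels leaves a unitary matrix $S$ of size $N+1$. Multiplying $U$ on either side by unitaries that act on these $N+1$ channels multiplies $S$ in the same way. Hence $S$ inherits the invariance of $U$, and belongs to the same circular ensemble. We have $f=S_{00}$ and $B=|S_{01}|^2/(1-|S_{00}|^2)$. In both ensembles the vector $(S_{01},\dots,S_{0N})$ is isotropic in $\mathbb C^N$, so that
\begin{equation}
\Pr(B>x)=(1-x)^{N-1}.
\label{ideal}
\end{equation}

\item \emph{Arbitrary Fresnel coefficients, CUE.} Equation~(\ref{density}) leads to (Appendix~\ref{appD})
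\begin{equation}
\Pr(B>x)=\prod_{c\ge2}(1-\theta_c)\Big[1+\sum_{c\ge2}(\alpha_1-\alpha_c)\theta_c\Big],
\label{fresnel}
\end{equation}
for every $M$, where
\begin{align}
\theta_c&=\frac{xT_c}{(1-x)T_1+xT_c},\nonumber\\
\alpha_c&=T_c\int_0^1(1-s)\prod_{d\ne c}(1-sT_d)\,ds .\nonumber
\end{align}

\item \emph{Any fixed cavity.} Let only the coupling vector $v$ be random, uniform on the unit sphere of a subspace with projector $P_z$ (the zone into which the modes tunnel). Set $\Lambda=P_z(G+G^\dagger-1)P_z$ and $w=P_zGl\ne0$, and define
\begin{equation}
\bar B=\frac{\|w\|^2}{\Tr\Lambda},\qquad\delta=\frac{\|\Lambda\|}{\Tr\Lambda}.
\end{equation}
Appendix~\ref{appD} shows that, for $\delta\le1/4$,
\begin{equation}
n_{\rm exc}=2\varrho\,e^{-A_0/2\bar B}K_0\!\left(\frac{A_0}{2\bar B}\right)+O(\varrho\delta).
\label{bessel}
\end{equation}
Here $K_0$ is a modified Bessel function, and the constant in the error is absolute. Equation~(\ref{ideal}) corresponds to $\bar B=\delta=1/N$.
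\end{enumerate}

In the first model, the joint law of $g$ and $B$ depends on $N$ alone. Adding totally reflected channels increases $n_\gamma$ without bound, by Eq.~(\ref{rmt}), and yet leaves the law of $A$ unchanged for \emph{every} distribution of $\gamma_t/\gamma_r$. The number of excited high-$Q$ modes therefore cannot determine $n_\gamma$ by itself. By Eq.~(\ref{bessel}), it measures the intensity $\|w\|^2$ that the laser builds up in the tunneling zone, relative to the local density of states $\Tr\Lambda$.

Furthermore, Eqs.~(\ref{old}) and~(\ref{rmt}) make the count vanish at a finite opening. The tail observed at large openings was the main reason for preferring the semiclassical model in Ref.~\cite{LWX}. The exact RMT count, from Eqs.~(\ref{nexc}) and~(\ref{ideal}), is instead positive for all $N$, and its limiting form~(\ref{bessel}) falls off as $2\varrho\sqrt{\pi/NA_0}\,e^{-NA_0}$. A tail is thus not in itself evidence of an Ehrenfest-time effect.

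\section{Conclusion and Discussion}
\label{concl}

We have found an exact relation between a count of regular modes and the number of chaotic resonances. One counts the modes that tunneling makes longer lived, and their intrinsic linewidth sets the cutoff. No model for $n_\gamma$ enters, so the relation can be used to test Eq.~(\ref{rmt}), its semiclassical correction, or a fractal Weyl law. We have not proved any of those laws here.

The results are exact within the boundary-map model~(\ref{map}), which we have not derived from Maxwell's equations. The counting identity and Eq.~(\ref{ideal}) cover reciprocal cavities, whereas Eqs.~(\ref{student}) and~(\ref{fresnel}) are established for the unitary class only. We report no simulations, and we have not refitted the data of Ref.~\cite{LWX}.

Applying Eq.~(\ref{main}) requires regular modes as lossy as the resonances to be counted. It also requires their true complex poles. When the chaotic resonances overlap strongly, a Lorentzian fit samples $g$ on the real axis, where $\re g\ge0$, and does not reveal the narrowing. The poles are directly available in a numerical calculation. In an experiment they must be extracted, for instance by harmonic inversion~\cite{Kuhl}, and the precision that this demands remains to be determined.

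\appendix

\section{Exceptional linewidths}
\label{appA}

Suppose that $|f_k|=1$ has positive probability for some group $j$. Then $Z$ has an irreducible factor $Y$, containing $d_j$, that has a root with $|d_j|=e^{u_j}$ for a set of the other phases of positive measure. Let $\kappa_i$ be the degree of $Y$ in $d_i$, and define, in multi-index notation,
\begin{equation}
Y^*(d)=d^{\kappa}\,\overline{Y(e^{2u}/\bar d)} .
\end{equation}
On the torus $|d_i|=e^{u_i}$ we have $Y^*=d^\kappa\bar Y$, so that $Y$ and $Y^*$ share that root. Their resultant in $d_j$ vanishes on a set of positive measure, and hence identically.

It follows that $Y$ divides $Y^*$, and the degrees force $Y^*=cY$. Comparing moduli on the torus gives $|c|=e^{\kappa\cdot u}$. Setting $d=0$, we obtain $|Y_\kappa|e^{\kappa\cdot u}=|Y(0)|\ne0$, where $Y_\kappa$ is the coefficient of $d^\kappa$. Since $u=\gamma\tau/2$ and $\kappa\cdot\tau>0$, this holds for at most one $\gamma$. There are at most $M$ irreducible factors.

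\section{Density of the field}
\label{appB}

Assume first that all $r_c>0$. For almost every $U$, the vector $\phi$ spans the kernel of $P(1-FU)$. The Kac--Rice formula~\cite{AW}, which here is a change of variables in a linear map, gives for a test function $h(\phi,\chi)$ insensitive to the common phase
\begin{align}
\E h=\int d\phi\;\E\Big[&h\,\delta(P\phi-PF\chi)\nonumber\\
&\times\big|\det(P-PFU)|_{\phi^\perp}\big|^2\Big].
\end{align}
The measure $d\phi$ is the Fubini--Study volume on unit vectors modulo a phase, of total mass $\pi^m/m!$.

At fixed $\phi$, the vector $\chi=U\phi$ is uniform on the sphere. Thus $(\chi_1,\dots,\chi_m)$ has density $m!/\pi^m$ in the unit ball, and $\chi_0$ has an independent uniform phase. The delta function contributes $m!/(\pi^m\prod_cr_c)$. Under the normalized measure on $\phi$, the phases are uniform and the $|\phi_c|^2$ have density $m!$ on the simplex. The substitution $|\phi_c|^2=r_cI_c$ cancels $\prod_cr_c$. The density of the $I_c$ is therefore $m!$ times the conditional mean of the squared determinant.

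Given $\phi$ and $\chi$, the map $U:\phi^\perp\to\chi^\perp$ is Haar distributed. For $m\times m$ matrices and Haar $V$, one has~\cite{FK}
\begin{align}
&\E|\det(Y_1+Y_2V)|^2\nonumber\\
&\quad=(m+1)\int_0^1\det\left[(1-s)Y_1Y_1^\dagger+sY_2Y_2^\dagger\right]ds .
\label{fk}
\end{align}
Indeed, for $Y_1=1$, Schur orthogonality on the exterior powers turns the left side into $\sum_ke_k(Y_2Y_2^\dagger)/\binom mk$, with $e_k$ the elementary symmetric functions of the eigenvalues. Euler's beta integral gives the same sum on the right. The general case follows by factoring out $Y_1$.

In our case $Y_1Y_1^\dagger=1-\phi'\phi'^\dagger$ and $Y_2Y_2^\dagger=\mathrm{diag}(r_c)-\phi'\phi'^\dagger$, with $\phi'=P\phi$. The determinant in Eq.~(\ref{fk}) is a rank-one perturbation of a diagonal one, and it equals the integrand of Eq.~(\ref{density}). Vanishing $r_c$ are included by continuity.

\section{Convergence to the Student law}
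\label{appC}

Below, $C$ denotes constants that depend only on $\epsilon$. We may assume $\sigma^2\ge13$, since the bound is otherwise trivial.

\subsection{Gaussian representation}

Introduce the $m+2$ coordinates
\begin{gather}
\xi_+=\sqrt t\,\phi_0,\qquad\xi_0=\sqrt{1-t}\,\chi_0,\nonumber\\
\xi_c=\sqrt{1-t+tr_c}\,\chi_c ,
\end{gather}
and put $\lambda_+=1-t$, $\lambda_0=-t$. Then $\|\xi\|^2=t\|\phi\|^2+(1-t)\|\chi\|^2$, and
\begin{equation}
\Sigma\equiv\sum_i\lambda_i|\xi_i|^2=t(1-t)\left(\|\phi\|^2-\|\chi\|^2\right).
\end{equation}
We have $|\lambda_i|\le1$ and $\sum\lambda_i^2=\sigma^2$. The definition of $t$ is equivalent to $\sum\lambda_i=0$.

Substituting $1=(1-s)\|\phi\|^2+s\|\chi\|^2$, we can write the bracket of Eq.~(\ref{density}) as
\begin{equation}
(1-s)|\phi_0|^2+s|\chi_0|^2+\sum_c\frac{s(1-s)(r_c-1)^2}{1-s+sr_c}|\chi_c|^2 .
\end{equation}
The density~(\ref{density}) is thus proportional to $\mathcal W=\sum_i\beta_i|\xi_i|^2$, where
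\begin{gather}
\beta_+=\frac1t\int_0^1\!(1-s)\Pi\,ds,\qquad\beta_0=\frac1{1-t}\int_0^1\!s\,\Pi\,ds,\nonumber\\
\beta_c=\frac{\lambda_c^2}{t^2(1-t)^2}\int_0^1\!s(1-s)\frac{1-t+tr_c}{1-s+sr_c}\,\Pi\,ds .
\end{gather}
Integrating out the length of $\xi$, one sees that its direction has the same law as under the measure proportional to
\begin{equation}
\mathcal W\,\delta(\Sigma)\,e^{-\|\xi\|^2}d\xi .
\label{gauss}
\end{equation}

Let $\Pi_0=\int_0^1\Pi\,ds$ and $\Pi_1=\int_0^1s(1-s)\Pi\,ds$. The inequalities
\begin{gather}
s(1-s)(1+r)\le1-s+sr\le1+r,\nonumber\\
\epsilon(1+r)\le1-t+tr\le1+r\nonumber
\end{gather}
give $\epsilon\lambda_i^2\Pi_1\le\beta_i\le C\Pi_0$. Now $\ln\Pi$ is concave, and its slope at $t$ is at most $1/\epsilon$ in modulus. Hence $\Pi(s)\le\sqrt e\,\Pi(s+\epsilon/2)$ for $s\le\epsilon/2$, and likewise near $s=1$, so that $\Pi_0\le C\Pi_1$. After normalizing $\sum\beta_i=1$, we conclude that
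\begin{equation}
\sum_i\beta_i^2\le\max_i\beta_i\le C/\sigma^2 .
\label{flat}
\end{equation}

\subsection{Removing the weight}

For the rest of this appendix, $\E$ refers to independent standard complex Gaussians $\xi_i$. The variable $\Sigma$ has mean zero, variance $\sigma^2$, and a log-concave density. Such a density, evaluated at the mean, is at least $1/e$ times its maximum~\cite{Frad}. The maximum of any density of variance $\sigma^2$ is at least $1/(\sqrt{12}\,\sigma)$. Therefore
\begin{equation}
h_0\equiv\E\,\delta(\Sigma)\ge\frac1{e\sqrt{12}\,\sigma}.
\label{lower}
\end{equation}

The characteristic function is $\hat h(k)=\prod_i(1-ik\lambda_i)^{-1}$. Since $1+k^2\lambda^2\ge(1+k^2)^{\lambda^2}$ for $|\lambda|\le1$, it satisfies $|\hat h|\le(1+k^2)^{-\sigma^2/2}$. Gaussian integration gives
\begin{align}
&\E\,e^{ik\Sigma}(\mathcal W-1)^2\nonumber\\
&=\hat h\Big[\Big(\sum_i\frac{ik\lambda_i\beta_i}{1-ik\lambda_i}\Big)^2+\sum_i\frac{\beta_i^2}{(1-ik\lambda_i)^2}\Big].
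\end{align}
By Eq.~(\ref{flat}), the bracket is at most $k^2+C/\sigma^2$ in modulus. Integrating over $k$, we get $\E\,\delta(\Sigma)(\mathcal W-1)^2\le C/\sigma^3$. Together with Eq.~(\ref{lower}) and the Cauchy--Schwarz inequality, this shows that dropping $\mathcal W$ from Eq.~(\ref{gauss}) changes the law by at most $C/\sigma$ in total variation.

\subsection{Removing the constraint}

Let $\xi'=(\xi_0,\dots,\xi_m)=\mathcal H^{1/2}\chi$, with $\mathcal H=1-t+tF^\dagger PF$. Let $\hat e$ be the unit vector along $\mathcal H^{-1/2}F^\dagger v$, and put $\eta=\langle\hat e|\xi'\rangle$. Then
\begin{equation}
f=\sqrt{\frac{\nu}{1-\nu}}\;\frac{\eta}{\xi_+},
\label{ratio}
\end{equation}
because $t\langle v|F\mathcal H^{-1}F^\dagger|v\rangle=\nu/(1-\nu)$, by Eq.~(\ref{nu}) and the Sherman--Morrison formula.

We condition on $\eta$ and $\xi_+$. In terms of the remaining coordinates $\xi^\perp$,
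\begin{align}
\Sigma={}&\sum_i\mu_i|\xi^\perp_i|^2+2\,\re\Big(\bar\eta\sum_i\bar y_i\xi_i^\perp\Big)\nonumber\\
&+\lambda_e|\eta|^2+\lambda_+|\xi_+|^2 ,
\end{align}
where $|\mu_i|,|\lambda_e|,\|y\|\le1$ and $\sum\mu_i^2\ge\sigma^2-3$. The conditional characteristic function of $\Sigma$ is $\prod_i(1-ik\mu_i)^{-1}e^{\Xi}$, with
\begin{equation}
\Xi=-\sum_i\frac{k^2|\eta|^2|y_i|^2}{1-ik\mu_i}+ik\left(\lambda_e|\eta|^2+\lambda_+|\xi_+|^2\right).
\end{equation}
As $\re\Xi\le0$, we have $|e^\Xi-1|\le(k^2+|k|)(|\eta|^2+|\xi_+|^2)$. The conditional density $h(\eta,\xi_+)$ of $\Sigma$ at zero thus obeys
\begin{equation}
|h(\eta,\xi_+)-h(0,0)|\le C\sigma^{-2}\left(|\eta|^2+|\xi_+|^2\right).
\end{equation}
Its mean is $h_0$, so that $\E|h/h_0-1|\le C/\sigma$, by Eq.~(\ref{lower}). Within that distance in total variation, $\eta$ and $\xi_+$ are independent standard Gaussians.

Finally, we rotate to
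\begin{equation}
\tilde\xi=\sqrt{1-\nu}\,\xi_+-\sqrt\nu\,\eta,\quad\tilde\eta=\sqrt\nu\,\xi_++\sqrt{1-\nu}\,\eta .
\end{equation}
Equations~(\ref{gdef}) and~(\ref{ratio}) become $g=1-2\nu+2\sqrt{\nu(1-\nu)}\,\tilde\eta/\tilde\xi$. The ratio of two independent standard complex Gaussians has the density $\pi^{-1}(1+|z|^2)^{-2}$, and Eq.~(\ref{student}) follows.

\section{Distribution of the branching ratio}
\label{appD}

\subsection{Fresnel coefficients}

By Eq.~(\ref{ward}), $B=T_1|y_1|^2/\sum_cT_c|y_c|^2$, with $y=G^\dagger v$. The vector $\sqrt R\,y$ equals $(1-\sqrt R\,U^\dagger)^{-1}v$. Equation~(\ref{density}) therefore applies with $r_c=R_c$, $m=M-1$, and $I_c\propto|y_c|^2$. The polytope is now the simplex.

We integrate over the total intensity $\sum I_c$, and use $R_c/(1-sT_c)=1-(1-s)T_c/(1-sT_c)$. Relative to the uniform law, the normalized intensities $\hat I_c$ then have the density
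\begin{equation}
\Pi_0+m\sum_c\alpha_c\hat I_c,\qquad\Pi_0+\sum_c\alpha_c=1 .
\end{equation}
This is a mixture. With probability $\Pi_0$, the intensities are proportional to independent exponential variables $\mathcal E_c$. With probability $\alpha_c$, the variable $\mathcal E_c$ is replaced by a sum of two.

The event $B>x$ reads $\mathcal E_1>\sum_{c\ge2}\mathcal E_c\theta_c/(1-\theta_c)$. In the first case it has probability $\prod_{c\ge2}(1-\theta_c)$. Doubling a channel $c\ge2$ multiplies this by $1-\theta_c$, while doubling channel $1$ multiplies it by $1+\sum_{c\ge2}\theta_c$. The weighted sum is Eq.~(\ref{fresnel}).

\subsection{Fixed cavity}

Since $B$ does not depend on the length of $v$, we may take $v$ Gaussian. The event $B>x\bar B$ is the positivity of the quadratic form with matrix $(|w\rangle\langle w|-x\bar B\Lambda)/\|w\|^2$.

This matrix has trace $1-x$ and at most one positive eigenvalue. Its largest eigenvalue is $1-\vartheta$, with $0\le\vartheta\le x\delta$. The others are $-\mu_k$, with $0\le\mu_k\le x\delta$ and $\sum\mu_k=x-\vartheta$. The probability of the event is
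\begin{equation}
\mathcal Q(x)=\prod_k\Big(1+\frac{\mu_k}{1-\vartheta}\Big)^{-1}
\end{equation}
if $\vartheta<1$, and zero otherwise. Using $\ln(1+\mu)\le\mu$ on one side, and the concavity of the logarithm on the other, we find
\begin{equation}
e^{-x/(1-x\delta)}\le\mathcal Q(x)\le(1+x\delta)^{1-1/\delta},
\end{equation}
where the lower bound is for $x\delta<1$.

Let $\delta\le1/4$. The upper bound exceeds $e^{-x}$ by at most $\delta(x+x^2/2)(1+x/4)^{-3}$. The quantity $e^{-x}-\mathcal Q$ is at most $2x^2\delta e^{-x}$ for $x\delta\le1/2$, and at most $2x\delta e^{-x}$ otherwise. Hence
\begin{equation}
|\mathcal Q(x)-e^{-x}|\le C\delta\,\frac{x}{(1+x)^2},
\end{equation}
with an absolute constant $C$.

With $x_0=A_0/\bar B$, Eq.~(\ref{nexc}) is $2\varrho\int_{x_0}^\infty\mathcal Q\,dx/\sqrt{x(x-x_0)}$. The substitution $x=x_0(1+\cosh s)/2$ shows that $e^{-x}$ contributes $2\varrho\,e^{-x_0/2}K_0(x_0/2)$. The remainder is at most
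\begin{equation}
2C\varrho\delta\int_0^\infty\frac{ds}{\sqrt s\,(1+s)^{3/2}}=4C\varrho\delta ,
\end{equation}
which proves Eq.~(\ref{bessel}).

\end{document}
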